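# Exact lower bounds on the correlation length of two-dimensional Gaussian Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the correlation length of the square-lattice Gaussian Ising spin glass grows at least algebraically as $T\to0$. The proof rests on a Griffiths-type inequality valid on every finite graph: multiplying an observable by one bond lowers its mean squared expectation value by at most the factor $\Lambda=[\tanh^2\beta J]_J$. The spin-glass correlation function therefore never decays faster than on a chain, at any distance, size or temperature. In the thermodynamic limit this gives $\xi\ge\sqrt{\pi/2}\,T^{-1}-1$, and a similar bound holds for the typical correlation length. No scaling assumption enters, and the inequality is an equality on trees. This establishes one side of the algebraic divergence seen in simulations, with $\nu\ge1$. We do not prove $T_c=0$, and the bound is well below the numerical value $\nu\approx3.5$.

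## I. Introduction

The two-dimensional Ising spin glass is believed to order only at $T=0$. In the droplet picture [1–3], an excitation of size $l$ costs an energy $l^{\theta}$ with $\theta<0$. The correlation length should then diverge as $\xi\sim T^{-\nu}$, with $\nu=-1/\theta$.

The numerical evidence is strong. Houdayer and Hartmann [4] equilibrated Gaussian samples up to $L=75$ and found data compatible with an algebraic divergence and $1/\nu=0.295(30)$. Katzgraber, Lee and Young [5] reached a similar conclusion. Later work gave $1/\nu=0.283(6)$ [6] and $\theta=-0.2793(3)$ [7]. These values are extrapolated from finite sizes with a scaling ansatz.

Much less has been proved. Chatterjee [8] established disorder chaos and bounds on droplets, but at $T=0$. At positive temperature the obstacle is frustration. For a ferromagnet, the second Griffiths inequality shows that correlations are at least as strong as along a single path. For spin glasses, analogues hold on the Nishimori line [9], but for symmetric disorder only weaker statements are known [10].

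The closest earlier results concern one bond. Kitatani, Nishimori and Aoki [11] bounded the mean energy of a bond by its value in isolation. Okuyama and Ohzeki [12] obtained a corresponding lower bound on the squared correlation across a Gaussian bond. A union bound along a path extends this to distances $r\lesssim1/T$. Beyond that distance it is empty, so it does not constrain the exponential decay rate that defines $\xi$.

Here we obtain a multiplicative inequality, which can be iterated over any distance. To our knowledge it gives the first proof that the exponential decay length diverges as $T\to0$.

The model has $N=L^2$ spins $S_i=\pm1$ on a periodic square lattice, with

$$
\mathcal H=-\sum_{\langle i,j\rangle}J_{ij}S_iS_j . \tag{1}
$$

The $J_{ij}$ are independent standard Gaussian variables. We write $\beta=1/T$, $\langle\cdots\rangle$ for the thermal average and $[\cdots]_J$ for the disorder average. Two single-bond constants will appear:

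$$
\Lambda=[\tanh^2\beta J]_J,\qquad \kappa=-\big[\ln|\tanh\beta J|\big]_J . \tag{2}
$$

Section II proves two inequalities for a single bond. Section III applies them to the correlation function, the correlation lengths, the susceptibility and the Binder cumulant. Section IV summarizes, and an appendix supplies one estimate.

## II. Method

Consider any finite system of Ising spins with Hamiltonian $\mathcal H=\mathcal H'-Jb$, where $b=S_iS_j$ and $i\ne j$. The coupling $J$ is standard Gaussian. The remainder $\mathcal H'$ is arbitrary and is held fixed. An overbar denotes the average over $J$ alone.

Let $O$ be any real function of the spins that does not depend on $J$. We claim that

$$
\Lambda\,\overline{\langle O\rangle^2}\;\le\;\overline{\langle Ob\rangle^2}\;\le\;\Lambda^{-1}\,\overline{\langle O\rangle^2}. \tag{3}
$$

Unless $\langle O\rangle$ vanishes for all $J$, we also claim that

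$$
\overline{\left|\,\ln\left|\frac{\langle Ob\rangle}{\langle O\rangle}\right|\,\right|}\;\le\;\kappa . \tag{4}
$$

Integrating over one random parameter in an arbitrary environment follows Refs. [11,12] and, in spirit, Wegner's estimate [13]. The point of Eqs. (3) and (4) is that they compare two observables, so they remain informative when both are exponentially small. The proof has four steps.

**1. Isolating the bond.** Define

$$
Z_\pm=\sum_{S:\,b=\pm1}e^{-\beta\mathcal H'},\qquad
a_\pm=\frac1{Z_\pm}\sum_{S:\,b=\pm1}O\,e^{-\beta\mathcal H'},\qquad
h=\frac12\ln\frac{Z_+}{Z_-}.
$$

None of these depends on $J$. Put $u=\beta J+h$. The Gibbs probabilities of $b=\pm1$ are $P_\pm=e^{\pm u}/(2\cosh u)$, and

$$
\langle O\rangle=P_+a_++P_-a_-,\qquad
\langle Ob\rangle=P_+a_+-P_-a_- . \tag{5}
$$

The rest of the system thus enters only through the three numbers $h,a_+,a_-$.

**2. Eliminating $a_\pm$.** Let

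$$
A_\pm=\overline{P_\pm^2},\qquad D=\overline{P_+P_-},\qquad
\varrho(h)=\frac{D}{\sqrt{A_+A_-}},
$$

and set $Q=A_+a_+^2+A_-a_-^2$. Squaring and averaging Eq. (5) gives

$$
\overline{\langle O\rangle^2}=Q+2Da_+a_-,\qquad
\overline{\langle Ob\rangle^2}=Q-2Da_+a_- .
$$

The inequality of arithmetic and geometric means gives $|2Da_+a_-|\le\varrho(h)Q$. Also $\varrho(h)\le1$ by the Cauchy–Schwarz inequality. Hence

$$
\overline{\langle Ob\rangle^2}\;\ge\;\frac{1-\varrho(h)}{1+\varrho(h)}\;\overline{\langle O\rangle^2}. \tag{6}
$$

**3. Eliminating $h$.** The appendix shows that $\varrho(h)\le\varrho(0)$ for every $h$ and $\beta$. At $h=0$ we have $P_\pm=(1\pm\tanh\beta J)/2$, so

$$
A_\pm=\frac{1+\Lambda}4,\qquad D=\frac{1-\Lambda}4,\qquad
\frac{1-\varrho(0)}{1+\varrho(0)}=\Lambda .
$$

The function $(1-\varrho)/(1+\varrho)$ decreases with $\varrho$, so Eq. (6) gives the left inequality in Eq. (3). Applying it to $Ob$ and using $b^2=1$ gives the right one.

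**4. The logarithm.** By hypothesis, $a_+$ and $a_-$ are not both zero. If one of them is zero, the ratio in Eq. (4) has modulus one and there is nothing to prove. Otherwise put $c=\frac12\ln|a_+/a_-|$. Equation (5) gives

$$
\frac{\langle Ob\rangle}{\langle O\rangle}=
\begin{cases}
\tanh(u+c), & a_+a_->0,\\
\coth(u+c), & a_+a_-<0.
\end{cases} \tag{7}
$$

In both cases the left side of Eq. (4) equals

$$
-\overline{\ln|\tanh(\beta J+h+c)|}
=\int_0^\infty \mathrm{Prob}\big(|\beta J+h+c|<\operatorname{artanh}e^{-s}\big)\,ds .
$$

Among intervals of a given length, the centered one has the largest Gaussian probability. The integral is therefore largest at $h+c=0$, where it equals $\kappa$. This proves Eq. (4). Equation (7) also shows that $\langle Ob\rangle\neq0$ for almost every $J$, so the estimate can be iterated.

It remains to evaluate the constants. The Gaussian density is at most $1/\sqrt{2\pi}$, so

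$$
1-\Lambda\le\frac{T}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\frac{du}{\cosh^2u}=\sqrt{\frac2\pi}\;T, \tag{8}
$$

$$
\kappa\le\frac{T}{\sqrt{2\pi}}\int_{-\infty}^{\infty}\big(-\ln|\tanh u|\big)\,du=\frac{\pi^2}{4\sqrt{2\pi}}\;T. \tag{9}
$$

The last integral follows from $-\ln\tanh u=\sum_{n\ \mathrm{odd}}(2/n)e^{-2nu}$ for $u>0$. By dominated convergence, both bounds are asymptotically exact as $T\to0$.

## III. Results

We begin with the spin-glass correlation function

$$
C_L(x)=\big[\langle S_0S_x\rangle^2\big]_J .
$$

Let $x'$ be a neighbor of $x$. Take $O=S_0S_x$ and $b=S_xS_{x'}$ in Eq. (3), and average over the remaining couplings. This gives $\Lambda C_L(x)\le C_L(x')\le\Lambda^{-1}C_L(x)$.

Iterating along a shortest path, and using $C_L(0)=1$, we obtain our main result:

$$
\boxed{\;\Lambda^{d(x,y)}\le\frac{C_L(y)}{C_L(x)}\le\Lambda^{-d(x,y)},\qquad C_L(x)\ge\Lambda^{d(0,x)}\;} \tag{10}
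$$

Here $d$ is the graph distance. Equation (10) holds for all $L$, all $T>0$ and all sites.

To take the thermodynamic limit, choose any sequence $L\to\infty$ along which $C_L(x)$ converges for every $x$. Such sequences exist because $0\le C_L\le1$. The limit $C(x)$ again satisfies Eq. (10). Define the correlation length by

$$
\frac1\xi=\limsup_{r\to\infty}\Big(-\frac1r\ln C(r,0)\Big),
$$

with $\xi=\infty$ allowed. Equation (10) gives $1/\xi\le\ln(1/\Lambda)\le(1-\Lambda)/\Lambda$. With Eq. (8), this yields

$$
\boxed{\;\xi\;\ge\;\frac1{\ln(1/\Lambda)}\;\ge\;\sqrt{\frac\pi2}\,\frac1T-1\;} \tag{11}
$$

Thus $\xi$ cannot saturate as $T\to0$, nor grow more slowly than $1/T$. If $\xi\sim T^{-\nu}$, then $\nu\ge1$. At $T=0.02$, the lowest temperature of Ref. [4], Eq. (11) gives $\xi>61$ for the infinite system.

A disorder average can be dominated by rare samples, so we next consider typical correlations. Let $b_1,\dots,b_n$ be the bonds of a shortest path from $0$ to $x$. Put $O_0=1$ and $O_k=b_1\cdots b_k$, so that $O_n=S_0S_x$.

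By step 4 and induction, each $\langle O_k\rangle$ is almost surely nonzero. Therefore

$$
\ln|\langle S_0S_x\rangle|=\sum_{k=1}^n\ln\left|\frac{\langle O_k\rangle}{\langle O_{k-1}\rangle}\right| .
$$

In the $k$th term we average first over the coupling of $b_k$ and use Eq. (4). The result is

$$
\big[\ln|\langle S_0S_x\rangle|\big]_J\;\ge\;-\kappa\,d(0,x). \tag{12}
$$

The logarithm is never positive, so Markov's inequality applies. For every $t>1$, a fraction at least $1-1/t$ of the samples satisfies

$$
|\langle S_0S_x\rangle|\ge e^{-t\kappa\,d(0,x)} .
$$

Define the typical correlation length by

$$
\frac1{\xi_{\rm typ}}=\limsup_{r\to\infty}\,\limsup_{L\to\infty}\Big(-\frac1r\big[\ln|\langle S_0S_{(r,0)}\rangle|\big]_J\Big).
$$

Equations (9) and (12) give

$$
\xi_{\rm typ}\ge\frac1\kappa\ge\frac{4\sqrt{2\pi}}{\pi^2}\,\frac1T>\frac1T . \tag{13}
$$

The divergence is therefore not produced by rare samples.

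We now turn to the observables measured in Ref. [4]. Let $q=N^{-1}\sum_iS_i^{(1)}S_i^{(2)}$ be the overlap of two independent replicas. The spin-glass susceptibility is

$$
\chi_{\rm sg}=N[\langle q^2\rangle]_J=\sum_xC_L(x).
$$

Summing Eq. (10) over the lattice and using Eq. (8), we find for $T\le\sqrt{2\pi}$

$$
\liminf_{L\to\infty}\chi_{\rm sg}\ge\left(\frac{1+\Lambda}{1-\Lambda}\right)^2\ge\left(\frac{\sqrt{2\pi}}T-1\right)^2 . \tag{14}
$$

For finite $L$, the mean graph distance on the torus is at most $L/2$. Jensen's inequality and Eq. (10) then give

$$
[\langle q^2\rangle]_J\ge\Lambda^{L/2}. \tag{15}
$$

Since $q^4\le q^2$, the Binder cumulant formed from disorder-averaged moments satisfies

$$
g=\frac12\left(3-\frac{[\langle q^4\rangle]_J}{[\langle q^2\rangle]_J^2}\right)\ge\frac12\left(3-\Lambda^{-L/2}\right). \tag{16}
$$

Hence $g\to1$ whenever $LT\to0$. A nontrivial scaling form $g=\tilde g(LT^\nu)$ is therefore impossible with $\nu<1$.

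The powers of $T$ in Eqs. (14)–(16) can also be reached by the union bound mentioned in the Introduction. That argument cannot give Eqs. (10)–(13).

Finally, we discuss the scope of the inequalities. The proof uses only the couplings along the chosen path. The lower bounds in Eqs. (10) and (12) thus hold in every dimension, on strips of every width, and with arbitrary fields or further interactions independent of those couplings.

On a tree in zero field, $\langle S_0S_x\rangle$ is the product of $\tanh\beta J$ along the path, and both lower bounds are equalities. The constants $\Lambda$ and $\kappa$ therefore cannot be improved without using the geometry of the lattice.

Symmetry of the coupling distribution alone would not suffice. Take a single plaquette with $J=\pm1$, and write $t_k=\tanh\beta J_k$. The correlation across a diagonal is

$$
\frac{t_1t_2+t_3t_4}{1+t_1t_2t_3t_4},
$$

which vanishes whenever the plaquette is frustrated. Its mean square is at most $1/2$, while $\Lambda^2=\tanh^4\beta\to1$. The analogues of Eqs. (10) and (12) both fail.

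## IV. Summary and Conclusions

We have proved that the Gaussian spin glass is at least as strongly correlated as the Gaussian chain, at every distance and temperature. For the square lattice, both the averaged and the typical correlation length diverge at least as $1/T$ in the thermodynamic limit.

This replaces one part of the numerical conclusion of Ref. [4], that $\xi$ grows at least as a power of $1/T$, by a theorem. It falls short of the full conclusion in two ways. We have no upper bound on $\xi$ at low temperature, so $T_c=0$ is not proved. In addition, $\nu\ge1$ is far from $\nu\approx3.5$, and we do not derive $\nu=-1/\theta$. Since the chain saturates our inequalities, a larger exponent requires an argument specific to two dimensions.

## Appendix: The zero cavity field is extremal

We show that $\varrho(h)\le\varrho(0)$. The variable $u=\beta J+h$ is Gaussian with mean $h$ and variance $\beta^2$. Define

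$$
V(u)=\frac{u^2}{2\beta^2}+2\ln\cosh u,\qquad
\psi(\lambda)=\ln\int_{-\infty}^{\infty}e^{\lambda u-V(u)}\,du .
$$

We have $P_+P_-=1/(4\cosh^2u)$ and $P_\pm^2=e^{\pm2u}P_+P_-$. With $\lambda=h/\beta^2$, it follows that $D=Ke^{\psi(\lambda)}$ and $A_\pm=Ke^{\psi(\lambda\pm2)}$, where $K$ is a common factor. Therefore

$$
-2\ln\varrho(h)=\psi(\lambda+2)+\psi(\lambda-2)-2\psi(\lambda). \tag{A1}
$$

The function $\psi$ is smooth, even and convex.

We first prove that $\psi'''(\lambda)\ge0$ for $\lambda\ge0$. This is a reversed Griffiths–Hurst–Sherman inequality, of the kind studied by Ellis and Newman [14]. We give a direct proof.

Let $f(u)=e^{\lambda u-V(u)-\psi(\lambda)}$. This probability density has mean $m=\psi'(\lambda)\ge0$ and third central moment $\psi'''(\lambda)$. For $x>0$, put

$$
\Delta(x)=f(m+x)-f(m-x).
$$

Then $\Delta(x)$ has the same sign as

$$
\phi(x)=2\lambda x-V(m+x)+V(m-x).
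$$

The function $V''(u)=\beta^{-2}+2/\cosh^2u$ is even and decreases with $|u|$. Since $|m-x|\le m+x$,

$$
\phi''(x)=V''(m-x)-V''(m+x)\ge0 .
$$

Thus $\phi$ is convex with $\phi(0)=0$, and $\phi(x)/x$ is nondecreasing. There is consequently an $x_0\in[0,\infty]$ such that $\Delta\le0$ on $(0,x_0)$ and $\Delta\ge0$ on $(x_0,\infty)$.

By the definition of the mean, $\int_0^\infty x\Delta(x)\,dx=0$. If $x_0=\infty$, this forces $\Delta=0$ and $\psi'''(\lambda)=0$. Otherwise,

$$
\psi'''(\lambda)=\int_0^\infty x^3\Delta(x)\,dx=\int_0^\infty x(x^2-x_0^2)\Delta(x)\,dx\ge0 .
$$

Hence $\psi''$ is even and nondecreasing in $|\lambda|$. For $\lambda\ge0$, the derivative of the right side of Eq. (A1) is

$$
\int_0^2\big(\psi''(\lambda+s)-\psi''(\lambda-s)\big)\,ds\ge0,
$$

because $|\lambda-s|\le\lambda+s$. The right side of Eq. (A1) is even in $\lambda$, so it is smallest at $\lambda=0$. This proves $\varrho(h)\le\varrho(0)$.
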